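\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\pa}{\partial}
\newcommand{\pb}{\bar\partial}
\newcommand{\vp}{\varphi}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}

\title{The exact quasiclassical levels on a curved manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the planar $H$-atom with spin and a general kinetic energy $T(p)$, three
exact Bohr levels force $T$ to be quadratic. On a curved sphere, two exact Dirac
levels with coprime quantum numbers force the metric to be round, so closed
trajectories alone do not remove the quantum corrections.
\end{abstract}

\section{Introduction}

The planar Kepler motion at a fixed negative energy becomes free motion on a
sphere when the momentum is taken as the coordinate \cite{moser}. The same map
explains the degeneracy of the quantum levels \cite{fock}. Manjavidze \cite{manj}
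argued from a path integral that the quantum corrections in this problem cancel
just because the trajectories are closed. He arrived at the rule
\begin{equation}\label{bohr}
S(E)=2\pi n,\qquad E=-\frac1{2n^2},
\end{equation}
where $S$ is the action over one period.

We shall determine when this rule can be exact. For a spinless particle in the
plane, $n$ has to be replaced by $n-\frac12$. With integer $n$, the rule holds for
the spin-$\frac12$ atom of Pronko and Stroganov \cite{ps}, whose bound classical
trajectories are the same ellipses. We take this atom and allow its kinetic energy
to be general:
\begin{equation}\label{H}
H=T(p)-Z\,\frac{\sigma_1x_1+\sigma_2x_2}{|x|^2},\qquad
x\in\mathbb R^2,\quad Z>0,\quad\hbar=1 .
\end{equation}
Here $\sigma_1,\sigma_2$ are Pauli matrices. The function $T$ is real and smooth,
and for some $\alpha>1$ and $c>0$
\begin{equation}\label{T}
T(p)\ge c|p|^\alpha\ \text{ for large }|p|,\qquad
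|\nabla^kT(p)|\le C_k(1+|p|)^{\alpha-k}\ \text{ for all }k .
\end{equation}
No symmetry, analyticity, smallness or classical integrability is assumed. A
\emph{level} is an eigenvalue $E<\min T$.

The attractive branch of \eqref{H} is $T(p)-Z/|x|$. Its phase volume below $E$,
divided by $(2\pi)^2$, is
\begin{equation}\label{N}
N(E)=\frac{Z^2}{4\pi}\int\frac{d^2p}{(T(p)-E)^2}.
\end{equation}
The trajectories of energy $E$ are the geodesics of the metric
$Z^2|dp|^2/(T-E)^2$, whose area is $4\pi N(E)$. Suppose that this is a smooth
metric on the sphere with all geodesics closed and of length $S$, that is, a Zoll
metric. Then its area is $S^2/\pi$ \cite{besse}. So the rule $S=2\pi n$ reads
$N(E)=n^2$, and the quasiclassical weight of the level is $dN/dn=2n$. In this form
the rule makes sense for every $T$. We call a level \emph{exact} if its
multiplicity is $2n$ and $N(E)=n^2$.

\medskip\noindent\textbf{Theorem A.} {\it Every level of \eqref{H} has even
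multiplicity $2n$ and satisfies $N(E)\ge n^2$. If three different levels are
exact, then
\begin{equation}\label{quad}
T(p)=T_0+\frac{|p-p_0|^2}{2\mu},\qquad\mu>0 .
\end{equation}
Conversely, for \eqref{quad} the levels are $E=T_0-\mu Z^2/2n^2$, $n=1,2,\dots$,
and all of them are exact. A single exact level does not imply \eqref{quad}.}
\medskip

Thus \eqref{bohr} is the equality case of an inequality valid for all $T$. For
every other kinetic energy the inequality is strict at all levels, with at most
two exceptions. The same method applies to free motion on a curved sphere.

\medskip\noindent\textbf{Theorem B.} {\it Let $g$ be a smooth metric of area
$4\pi$ on $S^2$. Call an integer $n\ge1$ exact if $n$ is an eigenvalue of the
Dirac operator of $g$ with complex multiplicity $2n$. If there are two coprime
exact integers, for instance two consecutive ones, then $g$ is round.}
\medskip

For the round metric every $n$ is exact. For any other Zoll metric, Theorem B
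shows that the rule fails for at least one of any two consecutive $n$.

The closest earlier work is the quaternionic Pl\"ucker formula of Ferus, Leschke,
Pedit and Pinkall \cite{flpp}. It gives $\lambda^2\,{\rm area}\ge4\pi n^2$ for a
Dirac eigenvalue $\lambda$ of multiplicity $2n$ on a smooth sphere. The case $n=1$
is due to B\"ar \cite{bar}, and the rotationally symmetric case to Taimanov
\cite{tai}. Equality at one eigenvalue leads to rational data, the soliton spheres
\cite{flpp,tai,bp}, and for $n\ge2$ it does not force the metric to be round. Under
a one-sided curvature bound a single eigenvalue can characterize the round sphere
\cite{qsw}. For the scalar Laplacian, Zelditch \cite{zel} showed that maximal
degeneracy of the whole spectrum forces the metric to be Zoll, and to be round if
it is a surface of revolution.

The inequality in Theorem A, and the rationality in the case of equality, are
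therefore those of \cite{flpp}. We derive them again in Sec.\,2, because under
\eqref{T} the metric may be singular at $p=\infty$. The new results, to our
knowledge, are the two rigidity statements. They use only three or two levels,
which may lie anywhere in the spectrum, and need no symmetry or curvature
condition. The proof of the first rests on the vanishing of residues, an idea
familiar from the theory of rational potentials \cite{amm,dg}.

\section{The dynamics in a curved momentum space}

\subsection*{The first order system}

We begin with the definition of $H$. In the plane $|x|^{-1}\le C|p|$ as quadratic
forms \cite{herbst}. Since $\alpha>1$, the form of \eqref{H} defines a self-adjoint
operator. In the momentum representation its form domain is
$\mathcal F=L^2((1+|p|)^\alpha d^2p)$.

Put $z=p_1+ip_2$, $\pa=\pa/\pa z$ and $\pb=\pa/\pa\bar z$. Then
\[
\sigma\cdot x=2i\begin{pmatrix}0&\pa\\ \pb&0\end{pmatrix}.
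\]
The matrix $\sigma\cdot x/|x|^2$ is the inverse of $\sigma\cdot x$. It acts as a
convolution $\mathcal C$ with Cauchy kernels, so the eigenvalue equation is
$(T-E)\psi=Z\,\mathcal C\psi$. For $\vp=(T-E)(\psi_1,-i\psi_2)$ it gives
\begin{equation}\label{D}
\pb\vp_1=U\vp_2,\qquad\pa\vp_2=-U\vp_1,\qquad U=\frac{Z}{2(T-E)} .
\end{equation}

We shall study \eqref{D} for any smooth real $U$ such that
\begin{equation}\label{U}
|\nabla^kU|\le C_k(1+|z|)^{-1-\delta-k}\quad\text{for all $k$ and some }
\delta\in(0,1).
\end{equation}
This holds under \eqref{T}. Let $\V$ be the space of smooth solutions of \eqref{D}
that tend to zero at infinity, and put
\begin{equation}\label{L}
N=\frac1\pi\int U^2d^2z,\qquad
\Lambda(z)=\frac2\pi\int\log|z-\xi|\,U(\xi)^2d^2\xi .
\end{equation}
For the $U$ in \eqref{D}, this $N$ is \eqref{N}. By \eqref{U},
\begin{equation}\label{Las}
\pa\pb\Lambda=U^2,\qquad\Lambda=2N\log|z|+o(1)\quad(z\to\infty).
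\end{equation}
The antilinear map $j\vp=(\bar\vp_2,-\bar\vp_1)$ preserves $\V$, and $j^2=-1$.
Hence every $j$-invariant subspace of finite dimension has even dimension.

We need the behaviour of the solutions near a point. The vector
$y=(\vp_1,\bar\vp_2)$ satisfies $|\pb y|=|U|\,|y|$. In the coordinate $\zeta=1/z$
this gives $|\pa y/\pa\bar\zeta|\le C|\zeta|^{\delta-1}|y|$. So in a local
coordinate at any point, including $\infty$, we can write $\pb y=By$ with a matrix
$B\in L^r$, $r>2$. On a small disc, iteration of the Cauchy transform gives a
continuous invertible solution $G\in W^{1,r}$ of $\pb G=BG$. Then $G^{-1}y$ is
holomorphic on the punctured disc; this is the similarity principle \cite{vekua}.
It has two consequences.

First, a solution that vanishes on an open set vanishes everywhere. Second, each
nonzero $\vp\in\V$ has an integer order $l\ge1$ at infinity:
\begin{equation}\label{ord}
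(z^l\vp_1,\ \bar z^l\vp_2)\to(c_1,c_2)\ne0,\qquad
\nabla^k\vp=O(|z|^{-l-k}).
\end{equation}
The derivative bounds follow from \eqref{U} and interior elliptic estimates on
discs of radius $|z|/2$.

The eigenspace of $H$ at $E$ is isomorphic to $\V$. Indeed, an eigenfunction
$\psi\in\mathcal F$ lies in $L^q$ for some $q\in(1,2)$, by H\"older's inequality.
The Hardy--Littlewood--Sobolev inequality then puts $\vp$ in $L^{2q/(2-q)}$.
Interior estimates on unit discs show that $\vp$ is smooth and tends to zero.
Conversely, if $\vp\in\V$, then $\psi=O(|z|^{-1-\alpha})$ by \eqref{ord}, so
$\psi\in\mathcal F$. The components of $(T-E)\psi-Z\mathcal C\psi$ are holomorphic
or antiholomorphic and tend to zero. Hence they vanish.

\subsection*{One level}

We shall now prove the following form of the Pl\"ucker estimate \cite{flpp}.

\medskip\noindent\textbf{Lemma.} {\it Assume \eqref{U}. If $\dim\V\ge2n>0$, then
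$N\ge n^2$. If also $N=n^2$, then $\tau=e^\Lambda$ is a polynomial in $z,\bar z$.}
\medskip

Take a $j$-invariant subspace $\W\subset\V$ of dimension $2n$. For each $z$ define
linear functionals on $\W$ by
\[
a_k(\vp)=\pa^k\vp_1(z),\qquad b_k(\vp)=\pb^k\vp_2(z).
\]
They satisfy $a_k(j\vp)=\overline{b_k(\vp)}$ and
$b_k(j\vp)=-\overline{a_k(\vp)}$. Differentiating \eqref{D} we find
\begin{equation}\label{rec}
\begin{aligned}
&\pa a_k=a_{k+1},\qquad\pb b_k=b_{k+1},\qquad
\pb a_0=Ub_0,\qquad\pa b_0=-Ua_0,\\
&\pb a_k\equiv-U^2a_{k-1}\pmod{b_0,a_0,\dots,a_{k-2}},\qquad k\ge1,\\
&\pa b_k\equiv-U^2b_{k-1}\pmod{a_0,b_0,\dots,b_{k-2}},\qquad k\ge1 .
\end{aligned}
\end{equation}
Let $\Delta(z)$ be the determinant of $a_0,\dots,a_{n-1},b_0,\dots,b_{n-1}$ in a
fixed basis of $\W$.

This Wronskian is not identically zero. To see it, let $K_k(z)$ be the common
kernel of the $a_i,b_i$ with $i<k$, so that $K_0=\W$. These spaces are
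$j$-invariant, so their dimension drops by $0$ or $2$ at each step. Choose a disc
on which $K_0,\dots,K_n$ have constant dimensions. If $\Delta\equiv0$, then
$K_n\ne0$, and therefore $K_k=K_{k+1}\ne0$ on the disc for some $k<n$. By
\eqref{rec}, the derivatives of $a_i,b_i$ with $i<k$ vanish on $K_{k+1}$. Hence
$\pa$ and $\pb$ map sections of $K_k$ to sections of $K_k$, and $K_k$ does not
depend on $z$. Since $K_k\subset K_1$, its elements vanish on the disc. This
contradicts unique continuation.

Next we estimate $\Delta$ at infinity. By \eqref{ord}, the solutions of order at
least $l+1$ have codimension at most two among those of order at least $l$. So $\W$
has a basis in which each order occurs at most twice. These orders add up to at
least $n(n+1)$. The derivatives in the rows of the determinant contribute another
$n(n-1)$. Thus
\begin{equation}\label{dec}
\Delta=O(|z|^{-2n^2}).
\end{equation}

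Where $\Delta\ne0$ we can expand
\begin{equation}\label{top}
a_n=\kappa\,a_{n-1}+Q\,b_{n-1}+\dots,\qquad
b_n=\bar\kappa\,b_{n-1}-\bar Q\,a_{n-1}+\dots
\end{equation}
The dots denote terms of index at most $n-2$, and the second formula follows from
the first by applying $j$. Taking traces in \eqref{rec} gives
$\pa\log\Delta=\kappa$ and $\pb\log\Delta=\bar\kappa$. Now apply $\pb$ to the first
formula of \eqref{top} and compare the coefficients of $a_{n-1}$. On the left we
get $-U^2$. On the right only $(\pb\kappa)a_{n-1}$ and $Qb_n$ contribute, and they
give $\pb\kappa-|Q|^2$. Therefore
\begin{equation}\label{pl}
\pa\pb\log|\Delta|=|Q|^2-U^2 .
\end{equation}

The function $h=\log|\Delta|+\Lambda$ is upper semicontinuous. It is subharmonic
where it is finite, by \eqref{Las} and \eqref{pl}. So it is subharmonic on the
whole plane, and $h\not\equiv-\infty$. By \eqref{Las} and \eqref{dec},
\[
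h\le2(N-n^2)\log|z|+O(1)\qquad(z\to\infty).
\]
The maximum principle excludes $N<n^2$. This proves the inequality.

Suppose now that $N=n^2$. Then $h$ is bounded above, hence constant. So $\Delta$
has no zeros and $Q=0$. Since $d\log\Delta=\kappa\,dz+\bar\kappa\,d\bar z$ is real,
the phase of $\Delta$ is constant. Thus $1/\Delta$ is a constant multiple of
$e^\Lambda$.

Let $e_0,\dots,e_{n-1},e'_0,\dots,e'_{n-1}$ be the basis of $\W$ dual to the $a_k$
and $b_k$. It depends on $z$, and $e'_k=-je_k$. Differentiating the duality
relations and using \eqref{rec} and \eqref{top}, we obtain
\[
\pb e_{n-1}=\bar Q\,e'_{n-1}=0,\qquad
\pa e_k\equiv-e_{k-1}\pmod{e_{n-1}}\quad(1\le k\le n-1).
\]
So $v=e_{n-1}$ is an entire function of $z$ with values in $\W$. By Cramer's rule
and \eqref{Las} it has polynomial growth, and hence it is a polynomial. By
induction,
\[
\pa^kv\equiv(-1)^ke_{n-1-k}\pmod{e_{n-k},\dots,e_{n-1}},\qquad k\le n-1 .
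\]
Consequently
\[
\frac1\Delta=\det(e_0,\dots,e'_{n-1})
=\pm\det(v,\dots,\pa^{n-1}v,\ jv,\dots,j\pa^{n-1}v).
\]
The right side is a polynomial in $z,\bar z$. This proves the Lemma.

In particular $\V$ has finite even dimension $2n$ with $n^2\le N$. This is the
first assertion of Theorem A.

\subsection*{Three levels of the atom}

Let $E_1,E_2,E_3$ be different exact levels. By the Lemma and \eqref{Las}, there
are polynomials $\tau_i$ with
\[
\frac{Z^2}{4(T-E_i)^2}=\pa\pb\log\tau_i,\qquad i=1,2,3 .
\]
So each $(T-E_i)^2$ is a rational function of $z,\bar z$. Subtracting two of them
shows that $T$ itself is rational. We may therefore replace $\bar z$ by an
independent complex variable $w$:
\begin{equation}\label{res}
\frac{Z^2}{4(T(z,w)-E_i)^2}=\frac{\pa g_i}{\pa w},\qquad
g_i=\frac{\pa_z\tau_i}{\tau_i}.
\end{equation}

Fix $z$ outside a suitable finite set and write $f(w)=T(z,w)$. The function $g_i$
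is a linear combination of the $\pa_z\chi/\chi$ over the irreducible factors $\chi$
of $\tau_i$. For generic $z$ each $\chi$ has only simple roots in $w$, and
$\deg_w\pa_z\chi\le\deg_w\chi$. So $g_i$ has at most simple poles in $w$ and is
bounded at $w=\infty$. We read off three facts from \eqref{res}.

\begin{enumerate}
\item Since $\pa_wg_i=O(w^{-2})$, the function $f$ has a pole at infinity. Thus
$f=P/R$ with coprime polynomials, and $d=\deg P>\deg R$.
\item Since $\pa_wg_i$ has at most double poles, all roots of $f=E_i$ are simple.
There are $d$ of them, and none is a root of $R$.
\item The derivative of a rational function has no residues. The residue of
$(f-E_i)^{-2}$ at a simple root is $-f''/f'^3$. Hence $f''=0$ at every root of
$f=E_i$.
\end{enumerate}

The three levels therefore give $3d$ different zeros of the polynomial
\[
R^3f''=P''R^2-2P'R'R-PRR''+2PR'^2 .
\]
But this polynomial is zero or has degree at most
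\[
d+2\deg R-2\le3d-4 .
\]
It must vanish identically, and so $\pa_w^2T=0$. Exchanging the roles of $z$ and
$w$ gives $\pa_z^2T=0$. Hence
\[
T=c_0+c_1z+c_2\bar z+c_3|z|^2 .
\]
Since $T$ is real and grows as in \eqref{T}, we have $c_0\in\mathbb R$,
$c_2=\bar c_1$ and $c_3>0$. This is \eqref{quad}.

\subsection*{Two levels on the sphere}

By uniformization, the metric of Theorem B is $g=4u^2|dz|^2$ with $u>0$. Here
$|z|^2u$ is smooth and positive at infinity, and $\int u^2d^2z=\pi$. The Dirac
operator is conformally covariant. An eigenspinor with eigenvalue $\lambda$,
multiplied by $\sqrt{2u}$, gives an element of $\V$ for $U=\lambda u$. This $U$
satisfies \eqref{U}, and $N=\lambda^2$. Conversely, by \eqref{ord} an element of
$\V$ gives a bounded solution on the punctured sphere. Its singularity is
removable, so it is an eigenspinor.

Let $\Lambda_1$ be the potential \eqref{L} of $u$, and put $\chi=e^{\Lambda_1}$. If
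$n$ is exact, the Lemma applied to $U=nu$ shows that $\chi^{n^2}$ is a polynomial.
Suppose that $m$ and $n$ are exact and coprime. Choose integers $k,l$ with
$km^2+ln^2=1$. Then
\[
\chi=(\chi^{m^2})^k(\chi^{n^2})^l
\]
is rational. A rational function with a polynomial power is a polynomial, by unique
factorization in $\mathbb C[z,\bar z]$.

By \eqref{Las}, $\chi/|z|^2\to1$ at infinity. Since $\chi>0$, it follows that
$\chi=|z-z_0|^2+r^2$ with $r>0$. Therefore
\begin{equation}\label{round}
u^2=\pa\pb\log\chi=\frac{r^2}{(|z-z_0|^2+r^2)^2},
\end{equation}
and $g$ is round. This proves Theorem B.

\subsection*{The quadratic case and an example}

It remains to prove the last two assertions of Theorem A. Let $T$ be given by
\eqref{quad}, and put $r^2=2\mu(T_0-E)$. A shift and a dilation of $z$ bring
\eqref{D} to the same system with
\[
U=\frac{\lambda}{1+|z|^2},\qquad\lambda=\frac{\mu Z}{r}.
\]
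This is the Dirac equation on the unit sphere, whose positive eigenvalues are known
to be $\lambda=n=1,2,\dots$ (see e.g.\ \cite{qsw}). For each $\xi\in\mathbb C$,
differentiation shows that
\[
\vp_1=\frac{(z-\xi)^{n-1}(1+\xi\bar z)^n}{(1+|z|^2)^n},\qquad
\vp_2=-\frac{(z-\xi)^n(1+\xi\bar z)^{n-1}}{(1+|z|^2)^n}
\]
is an element of $\V$. The coefficients of $1,\xi,\dots,\xi^{2n-1}$ are nonzero and
have different angular momenta, so they are independent. Since $N=n^2$, the Lemma
gives $\dim\V=2n$. Thus the levels are
\begin{equation}
E_n=T_0-\frac{\mu Z^2}{2n^2},
\end{equation}
and all are exact. For $T_0=0$ and $\mu=Z=1$ this is \eqref{bohr}.

To show that one level is not enough we use a two-soliton potential of Taimanov's
type \cite{tai}. Let $s=|z|^2$ and $\beta>0$, and put $U=M/\tau$, where
\[
\tau=1+4s+6\beta s^2+4\beta^2s^3+\beta^2s^4,\qquad
M=2(1+3\beta s+3\beta s^2+\beta^2s^3).
\]
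Define
\begin{align*}
X_0&=1-3\beta s^2-2\beta^2s^3,&Y_0&=2+3\beta s-\beta^2s^3,\\
X_1&=1+2s+\beta s^2,&Y_1&=1+2\beta s+\beta s^2 .
\end{align*}
With primes denoting $d/ds$, comparison of coefficients gives, for $k=0,1$,
\begin{gather*}
X_k'\tau-X_k\tau'=-MY_k,\qquad
(k+1)Y_k\tau+s(Y_k'\tau-Y_k\tau')=MX_k,\\
M^2=(s\tau')'\tau-s\tau'^2 .
\end{gather*}
The first two identities say that $\vp=(z^kX_k,\,-z^{k+1}Y_k)/\tau$ lies in $\V$.
With their images under $j$, these are four solutions of different angular momenta.
The third identity gives $N=[s\tau'/\tau]_0^\infty=4$. By the Lemma, $\dim\V=4$.

So $T=Z\tau/2M$ has the exact level $E=0$, with $n=2$. This $T$ satisfies \eqref{T}
with $\alpha=2$. If it is quadratic, the extreme coefficients force
$\tau=M(1+s)/2$, and the coefficient of $s$ then forces $\beta=1$. Every
$\beta\ne1$ is therefore an example, and Theorem A is proved.

\section{Concluding remarks}

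The spectrum found in \cite{manj} is exact for the atom with spin, but closed
trajectories are not a sufficient reason. Take any non-round Zoll metric
$4u^2|dz|^2$ with geodesics of length $2\pi$; there is an infinite-dimensional
family of them \cite{besse}. Put $T=1/u$. For every $Z$, all regularized
trajectories of energy $E=0$ are closed, with action $\pi Z$. The rule $S=2\pi n$
then predicts a level of multiplicity $2n$ at $E=0$ whenever $Z=2n$. By Theorem B
this prediction is false for at least one of any two consecutive $n$.

What an exact level requires is the algebraic condition of the Lemma: $e^\Lambda$
must be a polynomial. One such condition leaves some freedom when $n\ge2$. For
$n=1$ it leaves none, because the argument leading to \eqref{round} applies
directly; on a smooth sphere this is the equality case of \cite{bar}. Three such
conditions at different energies leave only the $H$-atom.

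The number of levels in Theorem B is the least possible, as the metrics
$U^2|dz|^2$ of our example show. For Theorem A we have shown that one level is not
enough and that three are. We have not decided whether two suffice. We have also
not decided whether the coprimality in Theorem B can be dropped.

Finally, the proofs use the complex structure of the plane and the symmetry $j$,
which comes from the spin. They do not cover the spinless or the three-dimensional
atom, and they do not settle Zelditch's problem \cite{zel} for the scalar
Laplacian.

\begin{thebibliography}{99}
\bibitem{moser} J.~Moser, Comm. Pure Appl. Math. {\bf 23} (1970) 609.
\bibitem{fock} V.~Fock, Z. Phys. {\bf 98} (1935) 145.
\bibitem{manj} J.~Manjavidze, {\it The path integrals on a curved manifold},
preprint IP GAS-HE-9/95 (arXiv, November 1995).
\bibitem{ps} G.~P.~Pronko and Yu.~G.~Stroganov, Sov. Phys. JETP {\bf 45} (1977)
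1075. For the first order system in momentum space, in the three-dimensional
analogue, see A.~G.~Nikitin, arXiv:1308.4279.
\bibitem{besse} A.~L.~Besse, {\it Manifolds all of whose Geodesics are Closed},
Springer, 1978.
\bibitem{flpp} D.~Ferus, K.~Leschke, F.~Pedit and U.~Pinkall, Invent. Math.
{\bf 146} (2001) 507; arXiv:math/0012238.
\bibitem{bar} C.~B\"ar, Math. Ann. {\bf 293} (1992) 39.
\bibitem{tai} I.~A.~Taimanov, Proc. Steklov Inst. Math. {\bf 225} (1999) 322.
\bibitem{bp} C.~Bohle and G.~P.~Peters, {\it Soliton spheres}, arXiv:0905.2162.
\bibitem{qsw} Z.~Qiu, P.~Shi and R.~Wu, {\it Dirac eigenvalue comparison},
arXiv:2611.15400.
\bibitem{zel} S.~Zelditch, Ann. Inst. Fourier {\bf 46} (1996) 547.
\bibitem{amm} H.~Airault, H.~P.~McKean and J.~Moser, Comm. Pure Appl. Math.
{\bf 30} (1977) 95.
\bibitem{dg} J.~J.~Duistermaat and F.~A.~Gr\"unbaum, Comm. Math. Phys. {\bf 103}
(1986) 177.
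\bibitem{herbst} I.~W.~Herbst, Comm. Math. Phys. {\bf 53} (1977) 285.
\bibitem{vekua} I.~N.~Vekua, {\it Generalized Analytic Functions}, Pergamon, 1962.
\end{thebibliography}

\end{document}
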